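\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sX}{\mathsf{X}}

\title{Mass Gap, Confinement and Deconfinement at Large $N$\\ in Hamiltonian Lattice Gauge Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Kogut--Susskind Hamiltonian of $SU(N)$ lattice gauge theory has a mass gap and a linear static potential in an interval of 't~Hooft couplings that depends neither on $N$ nor on the volume.
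More precisely, in every gauge sector, all excitation energies agree with those of the purely electric theory up to a factor $1+O(\lambda)$, where $\lambda$ is the magnetic coupling.
It follows that the thermal free energy per site is of order one at low temperature and at least of order $N^2$ at high temperature.
The known stability theorems for spectral gaps require $\lambda=O(1/N)$, and the known large-$N$ results for the Euclidean theory do not reach continuous time.
The proof recasts the ground state equation as a fixed point equation, which resembles the dimension-free Kirkwood--Salzburg equation of Drago, Pettinari and van de Ven \cite{DPV}.
It rests on a dimension-free holomorphic smoothing estimate for the heat semigroup of a compact Lie group.
\end{abstract}

\section{Introduction}
\label{Sec: introduction}

In the formulation of Kogut and Susskind \cite{KS}, space is discrete and time is continuous.
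A gauge field is then a quantum lattice system with one group-valued degree of freedom on each edge.

Let $\Lambda=(\mathbb{Z}/L\mathbb{Z})^d$ with $d\geq2$ and $L\geq4$, let $\Gamma$ be its set of positively oriented edges, and let $G=SU(N)$ with $N\geq2$.
The \textbf{Kogut--Susskind Hamiltonian} acts on $L^2(G^\Gamma)$ by
\begin{align}\label{Eq: Hamiltonian}
H_\lambda:=H_0+V_\lambda\,,\qquad
H_0:=-\sum_{x\in\Gamma}\Delta_x\,,\qquad
V_\lambda:=-\lambda N\sum_p\Rea\Tr U_p\,.
\end{align}
Here $\Delta_x$ is the Laplacian of the metric $-2N\Tr(\xi\zeta)$ in the variable $U_x$, and $U_p$ is the product of the edge variables around the plaquette $p$.
With $\lambda=4/(g^2N)^2$, the operator $\frac12g^2NH_\lambda$ has the customary form $\frac{g^2}{2}\sum_x\mathbf{E}_x^2-\frac{2}{g^2}\sum_p\Rea\Tr U_p$.
The \textbf{'t~Hooft regime} \cite{tH} is therefore the one in which $\lambda$ stays fixed while $N$ grows, and strong coupling means small $\lambda$.
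We write $E_\lambda$ for the lowest eigenvalue of $H_\lambda$.

The group $G^\Lambda$ acts by the gauge transformations $U_{(u,v)}\mapsto\gamma_uU_{(u,v)}\gamma_v^{-1}$, which commute with $H_\lambda$.
A \textbf{sector} is an isotypic component of this action.
The invariant functions form the physical sector $\mathcal{H}_{\mathrm{ph}}$, and the other sectors describe static charges.
We shall study three quantities.
The \textbf{mass gap} $m_\lambda$ is the distance between the two lowest eigenvalues of $H_\lambda$ on $\mathcal{H}_{\mathrm{ph}}$.
For $1\leq k<N$ and $u\neq v$, the \textbf{static potential} $W_{\lambda,k}(u,v)$ is the lowest eigenvalue of $H_\lambda-E_\lambda$ in the sector which carries $\wedge^k\mathbb{C}^N$ at $u$, its dual at $v$, and no other charge.
The \textbf{thermal partition function} is
\[
Z_\lambda(\beta):=\Tr_{\mathcal{H}_{\mathrm{ph}}}e^{-\beta(H_\lambda-E_\lambda)}\,.
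\]

At $\lambda=0$ the excitations are lines of electric flux, so there is a gap and the static potential is linear.
Expansions around this point have long been used in physics, also at large $N$ \cite{KS,KShi,Greensite}.
Our goal is to decide whether this picture is correct on an interval of couplings which does not shrink as $N\to\infty$.
To the best of our knowledge this has remained open, even for the mass gap alone.
Two bodies of work come close to it.

The first is the perturbation theory of gapped quantum lattice systems \cite{KT,DK,Y04,Y06}.
Yarotsky's theorems allow infinite-dimensional single-site spaces and give a volume-independent gap for each fixed $N$.
They need every interaction term to be small, either in norm or relative to $H_0$.
A plaquette term in \eqref{Eq: Hamiltonian} has norm $|\lambda|N^2$, and even relative smallness forces $|\lambda|=O(1/N)$, \textit{cf.} Section \ref{Subsec: comparison}.

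The second concerns the Euclidean theory, where time is discrete as well.
After the classical work of Osterwalder and Seiler \cite{OS}, the 't~Hooft regime of the Wilson action was reached by Chatterjee \cite{Cha} at $N=\infty$.
At finite $N$, Shen, Zhu and Zhu \cite{SZZ} proved exponential clustering and Cao, Nissim and Sheffield \cite{CNS2} proved the area law.
The rates in these two papers deteriorate with $N$, while the $N$-independent rate of \cite{CNS1} holds in a smaller regime.
Lemoine \cite{Lem} treats the large-$N$ limit of the heat-kernel action.
All these results need weak interaction on \emph{every} plaquette.
The Hamiltonian \eqref{Eq: Hamiltonian} arises when the coefficient of the time-like plaquettes tends to infinity, so they do not apply to it.

Our main result answers the question for the whole spectrum at once.
Throughout the paper we set
\begin{align}\label{Eq: constants}
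\lambda_0:=\frac{10^{-10}}{d}\,,\qquad \kappa:=\exp(10^9d|\lambda|)\,,
\end{align}
so that $\kappa\leq e^{1/10}$ for $|\lambda|\leq\lambda_0$.

\begin{theorem}\label{Thm: main}
Let $N\geq2$, $L\geq4$ and $\lambda\in[-\lambda_0,\lambda_0]$.
There is a unitary operator $\mathcal{U}$ on $L^2(G^\Gamma)$ which commutes with all gauge transformations, preserves the form domain of $H_0$, and satisfies
\begin{align}\label{Eq: main}
\kappa^{-1}H_0\leq\mathcal{U}^*(H_\lambda-E_\lambda)\,\mathcal{U}\leq\kappa H_0
\end{align}
in the sense of quadratic forms.
Consequently, in every sector and for every $n$, the $n$-th eigenvalue of $H_\lambda-E_\lambda$ lies between $\kappa^{-1}$ and $\kappa$ times the $n$-th eigenvalue of $H_0$.
\end{theorem}

Let $c_k:=k(N-k)(N+1)/(2N^2)$, the Casimir eigenvalue of $\wedge^k\mathbb{C}^N$.
Note that $3/8\leq c_1<1/2$.

\begin{corollary}\label{Cor: gap}
Under the assumptions of Theorem \ref{Thm: main},
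\[
\kappa^{-1}\leq\frac{m_\lambda}{4c_1}\leq\kappa\,,\qquad
\kappa^{-1}\leq\frac{W_{\lambda,k}(u,v)}{c_k\dist(u,v)}\leq\kappa
\qquad(1\leq k<N,\ u\neq v)\,,
\]
where $\dist$ is the graph distance.
\end{corollary}

Thus the mass gap and all string tensions are determined up to a relative error $O(d|\lambda|)$, uniformly in $N$, $k$ and $L$.

Since Theorem \ref{Thm: main} also controls highly excited states, it gives information at every temperature.
Large-$N$ gauge theories are expected to have a deconfinement transition, at which the thermal free energy changes from order $1$ to order $N^2$ \cite{Thorn,AMMPV}.
At fixed $N$, deconfinement in the sense of Polyakov loops was proved by Borgs and Seiler \cite{BS}.
We establish the two large-$N$ behaviours.

\begin{corollary}\label{Cor: deconfinement}
Under the assumptions of Theorem \ref{Thm: main},
\begin{align*}
0\leq\frac{\log Z_\lambda(\beta)}{|\Lambda|}&\leq d
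&&\text{for }\beta\geq5+5\log(2d-1)\,,\\
\frac{\log Z_\lambda(\beta)}{|\Lambda|}&\geq(d-1)(N^2-1)\Big(\frac12\log\frac1\beta-7\Big)
&&\text{for }\beta\leq1\,.
\end{align*}
In particular, along no sequence with $N\to\infty$, and with $L$ arbitrary, can $N^{-2}|\Lambda|^{-1}\log Z_\lambda(\beta)$ converge to a real-analytic function of $\beta\in(0,\infty)$.
\end{corollary}

The last result describes the ground state $\psi_\lambda>0$ and the state $\omega_\lambda(f):=\langle\psi_\lambda,f\psi_\lambda\rangle$, where $\|\psi_\lambda\|=1$.
It justifies, uniformly in $N$, the exponential ansatz for the vacuum used by Greensite \cite{Greensite}.

\begin{theorem}\label{Thm: vacuum}
Let $N\geq2$ and $L\geq4$.
\begin{enumerate}[(i)]
\item We have $\psi_\lambda\propto e^{S_\lambda}$, where $S_\lambda$ has Haar mean zero.
The Taylor series of $S_\lambda$ and $E_\lambda$ converge for all complex $|\lambda|\leq\lambda_0$, and there $|E_\lambda|\leq N^2|\Gamma|$.
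\item For real $|\lambda|<\lambda_0$ and every polynomial $f$ in finitely many edge variables, $\omega_\lambda(f)$ converges as $L\to\infty$.
For a rectangular loop $\mathcal{C}$ of perimeter $|\mathcal{C}|$ the limit satisfies
\[
\big|\omega_\lambda(N^{-1}\Tr U_{\mathcal{C}})\big|\leq2e^{|\mathcal{C}|}(|\lambda|/\lambda_0)^{\operatorname{area}(\mathcal{C})}\,.
\]
\item There are $\lambda_1,C>0$, depending only on $d$, with the following property.
For $|\lambda|\leq\lambda_1$ we have $S_\lambda=\sum_{X\subseteq\Gamma}S_{\lambda,X}$, where $S_{\lambda,X}$ is gauge invariant, depends only on the edges in $X$, and
\[
\sup_{x\in\Gamma}\sum_{X\ni x}e^{|X|+\operatorname{diam}X}\|S_{\lambda,X}\|_\infty\leq CN^2|\lambda|\,.
\]
\end{enumerate}
\end{theorem}

A related argument is the recent proof by Drago, Pettinari and van de Ven \cite{DPV} that KMS states are unique above a temperature independent of the single-site dimension.
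They fix a reference product state $\eta$ and split observables into $\eta$-free components.
On these components, an average over the single-site group turns the equilibrium condition into a fixed point equation of Kirkwood--Salzburg type.
They estimate this equation through supremum norms only, and the dimension drops out because no single-site basis is ever chosen.

In our setting $\eta$ is the Haar measure, and the heat semigroup is analogous to the group average.
The ground state equation becomes a quadratic fixed point equation on the $\eta$-free part of $\log\psi_\lambda$.
The unitary $\mathcal{U}$ and the state $\omega_\lambda$ then solve linear equations of the kind considered in \cite{DPV}.
For Theorem \ref{Thm: main} we estimate all non-constant components together, while the individual components enter Corollary \ref{Cor: gap} and Theorem \ref{Thm: vacuum}.

The new difficulty is that the interaction is of size $N^2$ and only its gradient, measured in operator norm, is small.
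The equations therefore lose a derivative, which must be regained with a constant independent of $N$.
Lemmas \ref{Lem: tube} and \ref{Lem: inverse} achieve this by working in a complex neighbourhood of the group.

Several other ideas are borrowed.
Solving for the logarithm of a lattice ground state goes back to Kirkwood and Thomas \cite{KT}.
Sj\"ostrand \cite{Sj} used holomorphic estimates in $\ell^\infty$-balls for potential wells in high dimension.
The flow in Section \ref{Subsec: proof} is Moser's construction \cite{Moser}, in the form introduced into lattice gauge theory by L\"uscher \cite{Lu}.
The comparison of spectra by Lipschitz transport is due to Milman \cite{Mil}.
Lemma \ref{Lem: tube} can be viewed as a holomorphic counterpart of the coupling of Brownian motions under a Ricci curvature bound \cite{Ken}.

The numerical constants are far from optimal.
All results concern strong coupling and say nothing about the continuum limit.

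The paper is organized as follows.
Section \ref{Sec: comparison result} proves a spectral comparison for Schr\"odinger operators on an arbitrary compact semisimple group and deduces Theorem \ref{Thm: main}.
Section \ref{Sec: consequences} compares this theorem with ordinary perturbation theory and proves the remaining statements.

\section{Spectral comparison result for Schr\"odinger operators}
\label{Sec: comparison result}

In this section $G$ is any compact connected semisimple Lie group, $\Gamma$ is any finite set, and $K:=G^\Gamma$.
Section \ref{Subsec: setting} fixes the setting and states the general result.
Sections \ref{Subsec: heat} and \ref{Subsec: eta-free} provide the dimension-free estimates, and Section \ref{Subsec: proof} contains the proof.

\subsection{Observables on the complexified group}
\label{Subsec: setting}

Let $\mathfrak{k}$ be the Lie algebra of $K$, and let $K_{\mathbb{C}}$ and $\mathfrak{k}_{\mathbb{C}}$ be the complexifications.
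We denote by $B$ the Killing form and put $\langle\xi,\zeta\rangle:=-B(\xi,\zeta)$.
This form is complex bilinear, and it is a scalar product on $\mathfrak{k}$.
We fix an orthonormal basis $(T_a)$ of $\mathfrak{k}$.

A \textbf{polynomial} is a finite linear combination of matrix coefficients of finite-dimensional representations of $K$.
It extends holomorphically to $K_{\mathbb{C}}$.
For holomorphic $f$ and $\xi\in\mathfrak{k}_{\mathbb{C}}$ we set
\[
D_\xi f(g):=\frac{\dd}{\dd z}f(ge^{z\xi})\Big|_{z=0}\,,\qquad
\nabla f:=\sum_a(D_{T_a}f)T_a\,,\qquad
\Delta:=\sum_aD_{T_a}^2\,,\qquad P_t:=e^{t\Delta}\,.
\]
The Laplacian commutes with translations and with each $D_\xi$.
Every polynomial lies in a finite-dimensional $\Delta$-invariant space.

Sizes will be measured by operator norms, taken with respect to the Hermitian product on $\mathfrak{k}_{\mathbb{C}}$ for which $(T_a)$ is orthonormal:
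\[
|\xi|:=\|\ad\xi\|\,,\qquad \ell(g):=\log\|\Ad g\|\,,\qquad
\cT:=\{g\in K_{\mathbb{C}}\mid\ell(g)<1\}\,.
\]
Both $|\xi|$ and $\ell(g)$ are maxima over $x\in\Gamma$ of the corresponding single-site quantities.

Let $\mathfrak{t}\subset\mathfrak{k}$ be a maximal abelian subalgebra and $\mathfrak{a}:=i\mathfrak{t}$.
The roots $\alpha$ are real on $\mathfrak{a}$.
We use the following standard facts, \textit{cf.} \cite{Knapp}.
\begin{enumerate}[(a)]
\item $K_{\mathbb{C}}=Ke^{\mathfrak{a}}K$ and $\ell(ke^yk')=\max_\alpha\alpha(y)$.
In particular, each $g\in K_{\mathbb{C}}$ equals $ke^\xi$ with $k\in K$, $\xi\in i\mathfrak{k}$ and $\ell(ke^{s\xi})=s|\xi|$ for $s\geq0$.
\item $\ell(ge^\xi)\leq\ell(g)+|\xi|$ for all $\xi\in\mathfrak{k}_{\mathbb{C}}$.
\item Each $k\in K$ equals $e^\xi$ for some $\xi\in\mathfrak{k}$ with $|\xi|\leq2\pi$, because $k$ is conjugate to the exponential of a point of the fundamental alcove.
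\end{enumerate}

\begin{theorem}\label{Thm: general}
Let $V$ be a polynomial which is real on $K$ and satisfies
\begin{align}\label{Eq: assumption}
\varepsilon:=\sup_{g\in\cT}|\nabla V(g)|\leq10^{-7}\,.
\end{align}
Let $E$ be the lowest eigenvalue of $-\Delta+V$ on $L^2(K)$.
There is a unitary $\mathcal{U}$ which preserves the Sobolev space $H^1(K)$ and satisfies, as quadratic forms,
\[
e^{-8\cdot10^6\varepsilon}(-\Delta)\leq\mathcal{U}^*(-\Delta+V-E)\,\mathcal{U}\leq e^{8\cdot10^6\varepsilon}(-\Delta)\,.
\]
Moreover, $\mathcal{U}$ commutes with every translation $g\mapsto kgk'$, $k,k'\in K$, which leaves $V$ invariant.
\end{theorem}

The constants depend neither on $G$ nor on $\Gamma$.

\subsection{The heat semigroup on complex tubes}
\label{Subsec: heat}

The heat semigroup widens the region on which a holomorphic function is bounded, and it does so at a universal speed.

\begin{lemma}\label{Lem: tube}
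Let $F$ be a polynomial with values in a finite-dimensional complex normed space.
For all $s\geq1/2$ and $t\geq0$,
\begin{align}\label{Eq: tube}
\sup_{\ell(g)\leq s+t/9}|P_tF(g)|\leq\sup_{\ell(g)\leq s}|F(g)|\,.
\end{align}
\end{lemma}

\begin{proof}
For a root $\alpha$ define $h_\alpha\in\mathfrak{a}$ by $B(h_\alpha,\cdot)=\alpha$, and write $(\alpha,\alpha'):=B(h_\alpha,h_{\alpha'})$ and $|\alpha|^2:=(\alpha,\alpha)$.
Consider on $\mathfrak{a}$ the smooth bounded vector field
\[
v(y):=\sum_{\alpha>0}\tanh\big(\alpha(y)/2\big)h_\alpha\,.
\]
Each summand is unchanged under $\alpha\mapsto-\alpha$, so $v$ does not depend on the choice of positive roots.

\emph{Step 1: a maximum principle.}
Let $f$ be a scalar polynomial.
We claim that if the maximum of $\Rea f$ on $Ke^yK$ is attained at $e^y$, then
\begin{align}\label{Eq: maximum principle}
\Rea\Delta f(e^y)\leq-\Rea\frac{\dd}{\dd r}f\big(e^{y+rv(y)}\big)\Big|_{r=0}\,.
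\end{align}
The tensor $\sum_aT_a\otimes T_a$ is invariant under $\Ad K_{\mathbb{C}}$.
Hence
\begin{align}\label{Eq: symmetric frame}
\Delta f(e^y)=\sum_a\frac{\dd^2}{\dd r^2}f\big(e^{y/2}e^{rT_a}e^{y/2}\big)\Big|_{r=0}\,.
\end{align}
We evaluate this sum in a basis adapted to the roots.
For $\alpha>0$, let $SL(2,\mathbb{C})\to K_{\mathbb{C}}$ be the associated homomorphism.
It maps $SU(2)$ into $K$, and its differential sends the Pauli matrix $\sigma_3$ to $H_\alpha:=2h_\alpha/|\alpha|^2$.
Let $J_{\alpha,1},J_{\alpha,2}$ be the images of $i\sigma_1,i\sigma_2$.
The vectors $\frac12|\alpha|J_{\alpha,j}$, together with an orthonormal basis of $\mathfrak{t}$, form an orthonormal basis of $\mathfrak{k}$.

If $T_a\in\mathfrak{t}$, the curve in \eqref{Eq: symmetric frame} stays in $Ke^yK$, so its contribution has non-positive real part.
For the other directions, let $J\in\{i\sigma_1,i\sigma_2\}$ and $b\in\mathbb{R}$.
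Since $J^2=-1$ and $J\sigma_3=-\sigma_3J$,
\begin{align*}
e^{b\sigma_3/2}e^{rJ}e^{b\sigma_3/2}&=\cos r\cosh b+J\sin r+\sigma_3\cos r\sinh b\,,\\
e^{\vartheta J}e^{b'\sigma_3}e^{\vartheta J}&=\cos2\vartheta\cosh b'+J\sin2\vartheta\cosh b'+\sigma_3\sinh b'\,.
\end{align*}
For small $r$ these matrices coincide if $\sinh b'=\cos r\sinh b$ and $\tan2\vartheta=\tan r/\cosh b$, with $\vartheta$ small.
This gives
\[
b'=b-\tfrac12r^2\tanh b+O(r^4)\,,\qquad \vartheta=\frac{r}{2\cosh b}+O(r^3)\,.
\]
Take $b=\alpha(y)/2$.
Then $y-bH_\alpha$ commutes with the image of $SL(2,\mathbb{C})$, and for $J=J_{\alpha,j}$ we obtain
\[
\frac{\dd^2}{\dd r^2}f\big(e^{y/2}e^{rJ}e^{y/2}\big)\Big|_{0}
=\frac{1}{4\cosh^2b}\frac{\dd^2}{\dd\vartheta^2}f\big(e^{\vartheta J}e^ye^{\vartheta J}\big)\Big|_{0}
-\tanh b\,\frac{\dd}{\dd r}f\big(e^{y+rH_\alpha}\big)\Big|_{0}\,.
\]
The first term on the right has non-positive real part, because its curve lies in $Ke^yK$.
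Multiplying by $|\alpha|^2/4$ and summing over $j=1,2$ and $\alpha>0$ proves \eqref{Eq: maximum principle}.

\emph{Step 2: comparison along a flow.}
Let $y(r)$ solve $\dot y=-v(y)$.
For a scalar polynomial $f$ and $0\leq r\leq t$ put
\[
u(r,k,k'):=\Rea\,(P_{t-r}f)\big(ke^{y(r)}k'\big)\,,\qquad M(r):=\max_{k,k'\in K}u(r,k,k')\,.
\]
At a maximizing pair $(k,k')$, apply \eqref{Eq: maximum principle} to $g\mapsto(P_{t-r}f)(kgk')$.
This gives $\partial_ru\geq0$.
So the continuous function $M$ has non-negative lower right derivative, and therefore
\begin{align}\label{Eq: orbit comparison}
\max_{Ke^{y(0)}K}\Rea P_tf\leq\max_{Ke^{y(t)}K}\Rea f\,.
\end{align}

\emph{Step 3: the flow contracts.}
Let $y\neq0$ and $l:=\ell(e^y)$, and let $\theta$ be any root with $\theta(y)=l$.
If $\alpha(y)>0$ then $(\theta,\alpha)\geq0$, since otherwise $\theta+\alpha$ would be a root with a larger value at $y$.
By concavity of $\tanh$ on $[0,\infty)$,
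\[
\theta(v(y))=\sum_{\alpha(y)>0}(\theta,\alpha)\tanh\frac{\alpha(y)}{2}
\geq\frac{\tanh(l/2)}{l}\sum_{\alpha(y)>0}\alpha(h_\theta)\alpha(y)
=\frac12\tanh\frac l2\,.
\]
In the last step we used $\sum_\alpha\alpha(h_\theta)\alpha(y)=B(h_\theta,y)=l$, where the sum runs over all roots.
Thus $\ell(e^{y(r)})$ is non-increasing.
While it is at least $1/2$, it decreases with speed at least $\frac12\tanh\frac14>\frac19$.
Consequently $\ell(e^{y(0)})\leq s+t/9$ implies $\ell(e^{y(t)})\leq s$.
To obtain \eqref{Eq: tube}, apply \eqref{Eq: orbit comparison} to the composition of $F$ with an arbitrary linear functional of norm one.
\end{proof}

\subsection{Estimates on $\eta$-free elements}
\label{Subsec: eta-free}

Let $\eta_x$ denote Haar integration over $U_x$, and let $\eta:=\prod_{x\in\Gamma}\eta_x$.
The decomposition of \cite[Sec.~2.3]{DPV}, which in this commutative setting is Hoeffding's \cite{Hoe}, reads
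\begin{align}\label{Eq: decomposition}
f=\sum_{X\subseteq\Gamma}f_X\,,\qquad
f_X:=\prod_{x\in X}(1-\eta_x)\prod_{x\notin X}\eta_x\,f\,.
\end{align}
The component $f_X$ depends only on the variables in $X$ and is \textbf{$\eta$-free} there, meaning that $\eta_xf_X=0$ for $x\in X$.
The Laplacian preserves each space of components and is invertible on it when $X\neq\varnothing$.
On polynomials we may therefore define
\[
Rf:=\sum_{X\neq\varnothing}(-\Delta)^{-1}f_X=\int_0^\infty P_t(f-\eta f)\,\dd t\,.
\]
This operator commutes with $\nabla$ and with translations.
It does not enlarge the set of variables on which a function depends.

Let $F$ be holomorphic on $\cT$ with values in $\mathbb{C}$ or in $(\mathfrak{k}_{\mathbb{C}},|\cdot|)$.
We put $w:=1-\ell$ and $|DF|:=\sup_{|\xi|\leq1}|D_\xi F|$, and we define
\[
\|F\|_\cT:=\sup_\cT|F|\,,\qquad
\|F\|_0:=\sup_\cT w^{1/2}|F|\,,\qquad
\|F\|_1:=\sup_\cT w^{1/2}|DF|\,.
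\]
By (c), $F$ varies by at most $2\pi\|F\|_1$ on $K$.
Along the path $ke^{s\xi}$ of (a) it varies by at most $\|F\|_1\int_0^1(1-s)^{-1/2}\dd s$.
Hence
\begin{align}\label{Eq: oscillation}
\eta F=0\quad\Longrightarrow\quad\|F\|_0\leq\|F\|_\cT\leq(2\pi+2)\|F\|_1\leq8.3\,\|F\|_1\,.
\end{align}

\begin{lemma}\label{Lem: inverse}
If $F$ is a polynomial with $\eta F=0$, then $\|RF\|_1\leq102\,\|F\|_0$.
\end{lemma}

\begin{proof}
We may assume $\|F\|_0=1$.
Fix $g\in\cT$, and write $w=w(g)$ and $\tau=t/9$.
Let $s\in[1/2,1)$ be such that $\delta:=s+\tau-\ell(g)>0$.
For $|\xi|\leq1$, apply Cauchy's estimate to $z\mapsto P_tF(ge^{z\xi})$ on the disc $|z|\leq\delta$.
By (b) and Lemma \ref{Lem: tube},
\[
|DP_tF(g)|\leq\delta^{-1}(1-s)^{-1/2}\,.
\]
We choose $s=1-(w+\tau)/2$ if $w+\tau\leq1$, and $s=1/2$ otherwise.
This yields
\begin{align}\label{Eq: gradient bound}
|DP_tF(g)|\leq
\begin{cases}
2^{3/2}(w+\tau)^{-3/2}&\text{if }w+\tau\leq1\,,\\
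\sqrt2\,(w+\tau-\frac12)^{-1}&\text{if }w+\tau\geq1\,.
\end{cases}
\end{align}
Let $t_0:=216$, which corresponds to $\tau=24$.
Since $\sqrt2\log49<2^{5/2}$, integration gives
\begin{align}\label{Eq: short times}
w^{1/2}\int_0^{t_0}|DP_tF(g)|\,\dd t
\leq9\Big[2^{5/2}(1-w^{1/2})+w^{1/2}\sqrt2\log49\Big]\leq51\,.
\end{align}
Moreover, \eqref{Eq: gradient bound} and \eqref{Eq: oscillation} imply
\[
\|P_{t_0}F\|_0\leq\frac{(2\pi+2)\sqrt2}{23.5}<\frac12\,.
\]
By iteration, $\|P_{nt_0}F\|_0\leq2^{-n}$.
Applying \eqref{Eq: short times} to each $P_{nt_0}F$ and summing over $n\geq0$ proves the claim.
\end{proof}

We can now introduce the space in which the fixed point equations will be solved.
The holomorphic functions $f\colon\cT\to\mathbb{C}$ with $\eta f=0$ and
\[
\|f\|_\sX:=\|\nabla f\|_1<\infty
\]
form a Banach space.
Let $\sX$ be the closure in it of the polynomials of mean zero.
Since $\eta(\nabla f)=0$, inequality \eqref{Eq: oscillation} gives
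\begin{align}\label{Eq: gradient sup}
\|\nabla f\|_\cT\leq8.3\,\|f\|_\sX\,.
\end{align}
In particular, convergence in $\sX$ implies locally uniform convergence on $\cT$, and hence convergence in $C^\infty(K)$.

\begin{proposition}\label{Prop: bilinear}
For every polynomial $f$ we have $\|Rf\|_\sX\leq102\,\|\nabla f\|_\cT$.
The maps $R$ and $Q(f,h):=R\langle\nabla f,\nabla h\rangle$ extend continuously to $\sX$ and $\sX\times\sX$, with
\[
\|Rf\|_\sX\leq850\,\|f\|_\sX\,,\qquad
\|Q(f,h)\|_\sX\leq1700\,\|f\|_\sX\|h\|_\sX\,.
\]
\end{proposition}

\begin{proof}
The bounds on $R$ follow from $\nabla Rf=R\nabla f$, Lemma \ref{Lem: inverse} and \eqref{Eq: gradient sup}.

For the bound on $Q$, let $f,h$ be polynomials, $A:=\nabla f$ and $A'=\nabla h$.
We write $D_{A'}A$ for the derivative of $A$ at $g$ in the direction $A'(g)$.
Using $[D_\xi,D_\zeta]=D_{[\xi,\zeta]}$, we find for every $\xi$
\[
D_\xi\langle A,A'\rangle
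=\langle\xi,D_{A'}A+D_AA'\rangle+\langle[\xi,A'],A\rangle+\langle[\xi,A],A'\rangle\,.
\]
The last two terms cancel by invariance of the Killing form.
Thus $\nabla\langle A,A'\rangle=D_{A'}A+D_AA'$, and
\[
\|\nabla\langle A,A'\rangle\|_0\leq\|A'\|_\cT\|A\|_1+\|A\|_\cT\|A'\|_1\leq16.6\,\|f\|_\sX\|h\|_\sX\,.
\]
Lemma \ref{Lem: inverse} applied to $\nabla\langle A,A'\rangle$ concludes the proof.
\end{proof}

By continuity, the identities $-\Delta Rf=f$ and $-\Delta Q(f,h)=(1-\eta)\langle\nabla f,\nabla h\rangle$ hold on $K$ for all $f,h\in\sX$.

\subsection{Proof of Theorems \ref{Thm: general} and \ref{Thm: main}}
\label{Subsec: proof}

\begin{proof}[Proof of Theorem \ref{Thm: general}]
\emph{Step 1: the ground state.}
We solve in $\sX$ the quadratic equation
\begin{align}\label{Eq: quadratic KS}
S=-RV+Q(S,S)\,.
\end{align}
Define polynomials $S^{(n)}$ by
\begin{align}\label{Eq: recursion}
S^{(1)}:=-RV\,,\qquad S^{(n)}:=\sum_{j=1}^{n-1}Q\big(S^{(j)},S^{(n-j)}\big)\,.
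\end{align}
By Proposition \ref{Prop: bilinear}, the partial sums $\Sigma_n:=\sum_{j\leq n}\|S^{(j)}\|_\sX$ satisfy $\Sigma_n\leq102\varepsilon+1700\,\Sigma_{n-1}^2$.
Induction and \eqref{Eq: assumption} give $\Sigma_n\leq204\varepsilon$.
Hence $S:=\sum_nS^{(n)}$ converges and solves \eqref{Eq: quadratic KS}, with
\begin{align}\label{Eq: bound on S}
\|S\|_\sX\leq\sum_n\|S^{(n)}\|_\sX\leq204\,\varepsilon\,,\qquad\|\nabla S\|_\cT\leq1700\,\varepsilon\,.
\end{align}
Applying $-\Delta$ to \eqref{Eq: quadratic KS} shows that
\begin{align}\label{Eq: eigenvalue}
(-\Delta+V)e^S=E'e^S\,,\qquad E':=\eta V-\eta\langle\nabla S,\nabla S\rangle\,.
\end{align}
So far we have not used that $V$ is real.
Since it is, $S$ is real on $K$.
For $0\leq s\leq1$ let $\rho_s:=e^{2sS}/\eta(e^{2sS})$, and put $\psi:=\rho_1^{1/2}$.
Integration by parts gives, for $h\in H^1(K)$,
\begin{align}\label{Eq: ground state representation}
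\big\langle\psi h,(-\Delta+V-E')\psi h\big\rangle_{L^2}=\int_K\|\nabla h\|^2\rho_1\,\dd\eta\,,
\end{align}
where $\|\cdot\|$ is the Riemannian norm.
Therefore $E'=E$, and $\psi$ is the unique ground state.

\emph{Step 2: transport of the Haar measure.}
For $0\leq s\leq1$ consider the linear equation
\begin{align}\label{Eq: linear KS}
\big(I-2sQ(S,\cdot)\big)\varphi_s=2RS\,.
\end{align}
The operator $2Q(S,\cdot)$ has norm at most $2\cdot1700\cdot204\,\varepsilon<0.07$ on $\sX$.
The Neumann series thus provides a solution which is real on $K$, is smooth in $s$, and satisfies
\begin{align}\label{Eq: bound on phi}
\|\varphi_s\|_\sX\leq\frac{2\cdot850\cdot204\,\varepsilon}{0.93}\leq4\cdot10^5\varepsilon\,.
\end{align}
Applying $-\Delta$ to \eqref{Eq: linear KS} gives $\operatorname{div}(\rho_s\nabla\varphi_s)=(b_s-2S)\rho_s$ for some constant $b_s$.
Integrating over $K$ shows that $b_s=\eta(2S\rho_s)$.
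This is the continuity equation
\[
\partial_s\rho_s+\operatorname{div}(\rho_s\nabla\varphi_s)=0\,.
\]
Let $\Theta\colon K\to K$ be the time-one map of the flow of $\nabla\varphi_s$.
It is a diffeomorphism which pushes $\eta$ forward to $\rho_1\eta$.

\emph{Step 3: the distortion of $\Theta$.}
In the left trivialization, the Riemannian Hessian of $\varphi_s$ at $g\in K$ is the operator
\[
\xi\longmapsto D_\xi\nabla\varphi_s(g)+\tfrac12[\xi,\nabla\varphi_s(g)]\,.
\]
We have $w(g)=1$ and $|[\xi,\zeta]|\leq2|\xi||\zeta|$.
By \eqref{Eq: gradient sup} and \eqref{Eq: bound on phi}, the norm of this operator on $(\mathfrak{k},|\cdot|)$ is at most $9.3\,\|\varphi_s\|_\sX\leq4\cdot10^6\varepsilon$.
The same number bounds the moduli of its eigenvalues.
The Hessian is symmetric for the Riemannian metric, so this number also bounds its Riemannian operator norm.

Along the flow, the logarithm of the length of a tangent vector therefore changes at rate at most $4\cdot10^6\varepsilon$.
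We conclude that
\begin{align}\label{Eq: Lipschitz}
\|\dd\Theta\|\,,\ \|\dd\Theta^{-1}\|\leq e^{4\cdot10^6\varepsilon}\,.
\end{align}

\emph{Step 4: conclusion.}
Define $\mathcal{U}f:=\psi\cdot(f\circ\Theta^{-1})$.
By Step 2 this operator is unitary, and it maps $H^1(K)$ onto itself.
By \eqref{Eq: ground state representation},
\[
\big\langle\mathcal{U}f,(-\Delta+V-E)\,\mathcal{U}f\big\rangle_{L^2}
=\int_K\big\|\nabla(f\circ\Theta^{-1})\big\|^2\circ\Theta\,\dd\eta\,.
\]
The asserted inequalities follow from the chain rule and \eqref{Eq: Lipschitz}.

Finally, translations by elements of $K$ are isometries, so they commute with $R$ and $Q$.
If such a translation fixes $V$, then it fixes every $S^{(n)}$ and every term of the Neumann series for $\varphi_s$.
It therefore commutes with $\Theta$ and with $\mathcal{U}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: main}]
For $G=SU(N)$ we have $B(\xi,\zeta)=2N\Tr(\xi\zeta)$ and $\ell(g)=\max_x\log(\|g_x\|\|g_x^{-1}\|)$.
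Since $\det g_x=1$, it follows that $\|g_x^{\pm1}\|\leq e$ on $\cT$.

The holomorphic extension of $V_\lambda$ is $-\frac12\lambda N\sum_p(\Tr U_p+\Tr U_p^{-1})$.
Let $x$ be an edge of $p$, and let $\xi$ be a direction at $x$.
Then $D_\xi\Tr U_p^{\pm1}=\Tr(\xi M)$, where $M$ is, up to sign, a product of four matrices $g_{x'}^{\pm1}$.
The $x$-component of $\nabla(N\Tr U_p^{\pm1})$ is thus $-\frac12(M-N^{-1}\Tr M)$.
Its norm $|\cdot|$ is at most $\|M\|\leq e^4$.
Every edge lies in $2(d-1)$ plaquettes, so
\begin{align}\label{Eq: epsilon}
\varepsilon\leq2(d-1)e^4|\lambda|\leq110\,d|\lambda|\,.
\end{align}
This estimate also holds for complex $\lambda$.

For $|\lambda|\leq\lambda_0$, condition \eqref{Eq: assumption} holds and $e^{8\cdot10^6\varepsilon}\leq\kappa$.
Gauge transformations are translations which fix $V_\lambda$, so Theorem \ref{Thm: general} gives \eqref{Eq: main}.
The statement on eigenvalues is the min--max principle, applied in each sector.
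\end{proof}

\begin{remark}
Theorem \ref{Thm: general} uses no property of the Wilson term except \eqref{Eq: epsilon}.
It applies equally to other actions, to other graphs, and to principal chiral models.
It does not cover $U(N)$, because Step 3 of Lemma \ref{Lem: tube} gives no contraction along the centre.
\end{remark}

\section{Consequences of Theorem \ref{Thm: main}}
\label{Sec: consequences}

From now on $G=SU(N)$.
We first explain why Theorem \ref{Thm: main} is outside the range of the usual stability theorems.
We then prove Corollaries \ref{Cor: gap} and \ref{Cor: deconfinement} and Theorem \ref{Thm: vacuum}.

\subsection{Comparison of the admissible couplings}
\label{Subsec: comparison}

Let $O_p:=\Rea\Tr U_p$ and $H_p:=-\sum_{x\in p}\Delta_x$.
Stability theorems of the type of \cite{Y04,Y06} require at least a form bound
\[
|\langle f,\lambda NO_pf\rangle|\leq a\langle f,H_pf\rangle+b\|f\|^2
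\]
with small constants $a$ and $b$.
Test it on $f_\pm:=1\pm O_p$.
We have $\eta(O_p)=0$ and $\frac12\leq\eta(O_p^2)\leq1$, so $\|f_\pm\|^2\leq2$ and $\langle f_\pm,H_pf_\pm\rangle=4c_1\eta(O_p^2)\leq2$.
On the other hand,
\[
\langle f_+,O_pf_+\rangle-\langle f_-,O_pf_-\rangle=4\eta(O_p^2)\geq2\,.
\]
Hence $|\lambda|N\leq2(a+b)$.
The interval of couplings accessible in this way has length $O(1/N)$, whereas $\lambda_0$ does not depend on $N$.

\subsection{Mass gap and string tensions}
\label{Subsec: gap}

Let $\pi$ be an irreducible representation of $SU(N)$ with highest weight $\mu=\sum_kn_k\varpi_k$, where $\varpi_k$ are the fundamental weights.
Its Casimir eigenvalue is $C(\pi)=(\mu,\mu+2\varrho)$, with $\varrho=\sum_k\varpi_k$.
Since $(\varpi_j,\varpi_k)\geq0$ and $n_k^2\geq n_k$,
\begin{align}\label{Eq: Casimir}
C(\pi)\geq\sum_{k=1}^{N-1}n_kc_k\,,\qquad c_k\geq c_1\,,\qquad c_k\geq\tfrac14\min(k,N-k)\,.
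\end{align}
A central element $z$ acts in $\pi$ by $z^{\nu(\pi)}$, where $\nu(\pi):=\sum_kkn_k\bmod N$.

Set $c_0:=0$.
The function $k\mapsto c_k$ on $\mathbb{Z}/N\mathbb{Z}$ is even.
It is also subadditive, because $t(1-t)$ is concave on $[0,1]$ and vanishes at both endpoints.
In particular $C(\pi)\geq c_{\nu(\pi)}$.

\begin{proof}[Proof of Corollary \ref{Cor: gap}]
By Theorem \ref{Thm: main} it suffices to prove $m_0=4c_1$ and $W_{0,k}(u,v)=c_k\dist(u,v)$.

Let $f$ be gauge invariant.
Its components $f_X$ in \eqref{Eq: decomposition} are then gauge invariant as well.
Suppose some vertex meets exactly one edge $x$ of $X$.
Averaging over the gauge transformations at that vertex gives $f_X=\eta_xf_X=0$.
Thus $f_X\neq0$ and $X\neq\varnothing$ force $X$ to contain a cycle, and so $|X|\geq4$.
By \eqref{Eq: Casimir}, $H_0\geq c_1|X|$ on the components with support $X$.
Hence $m_0\geq4c_1$, and $\Tr U_p$ attains this value.

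For the static potential, decompose $L^2(G^\Gamma)$ into Peter--Weyl blocks labelled by $(\pi_x)_{x\in\Gamma}$.
Each block is invariant under gauge transformations, and $H_0$ acts on it by $\sum_xC(\pi_x)$.
Consider a block which meets the sector defining $W_{0,k}(u,v)$, and let $0\leq j<\dist(u,v)$.
Apply the gauge transformation which equals $e^{2\pi i/N}$ on the ball of radius $j$ around $u$ and equals $1$ elsewhere.
Comparing its action on the block with its action on the sector, we obtain
\[
\sum_{x\in\Gamma_j}\pm\nu(\pi_x)\equiv k\pmod N\,,
\]
where $\Gamma_j$ is the set of edges leaving the ball.
By subadditivity, $\sum_{x\in\Gamma_j}C(\pi_x)\geq c_k$.
The sets $\Gamma_j$ are disjoint, so the block has energy at least $c_k\dist(u,v)$.
Equality is attained by the matrix elements, in $\wedge^k\mathbb{C}^N$, of the parallel transport along a shortest path between $u$ and $v$.
\end{proof}

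\subsection{Deconfinement at large $N$}
\label{Subsec: deconfinement}

Let $D:=N^2-1$, and let $p_t$ be the heat kernel of $G$ with respect to the normalized Haar measure.
The Killing metric has Ricci curvature $1/4$.
By (c), its diameter is at most $2\pi\sqrt D$.
We use the following published results.
\begin{enumerate}[(i)]
\item \emph{Finner's inequality} \cite{Finner}.
On a product probability space, if each coordinate occurs in exactly $q$ of the functions $f_i$, then $\int\prod_i|f_i|\leq\prod_i\|f_i\|_{L^q}$.
\item \emph{Hypercontractivity} \cite[Ch.~5]{BGL}.
On a compact manifold with Ricci curvature at least $1/4$ and normalized volume, $\|e^{s\Delta}f\|_{L^q}\leq\|f\|_{L^2}$ for $q=1+e^{s/2}$.
\item \emph{Comparison theorems.}
The Cheeger--Yau bound \cite{CY} gives
\[
p_t(g)\geq\operatorname{Vol}(G)(4\pi t)^{-D/2}e^{-\dist(1,g)^2/4t}\,.
\]
By the Bishop--Gromov theorem \cite{Chavel}, a ball of radius $r\leq2\pi\sqrt D$ has Haar measure at least $(r/(2\pi\sqrt D))^D$.
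\item \emph{The volume of $SU(N)$} \cite{Mac}.
In the Killing metric,
\[
\operatorname{Vol}(G)=(2N)^{D/2}\sqrt N\,(2\pi)^{(N^2+N-2)/2}\prod_{k=1}^{N-1}\frac{1}{k!}\,.
\]
This is at least $1$, because $\prod_{k<N}k!\leq N^{N(N-1)/2}$.
\end{enumerate}

\begin{proof}[Proof of Corollary \ref{Cor: deconfinement}]
Theorem \ref{Thm: main} gives
\begin{align}\label{Eq: sandwich}
Z_0(\kappa\beta)\leq Z_\lambda(\beta)\leq Z_0(\beta/\kappa)\,,
\end{align}
and clearly $Z_\lambda\geq1$.
Writing the projection onto $\mathcal{H}_{\mathrm{ph}}$ as an average over gauge transformations, we find
\begin{align}\label{Eq: electric partition function}
Z_0(t)=\int_{G^\Lambda}\prod_{(u,v)\in\Gamma}\mathcal{K}_t(\gamma_u,\gamma_v)\,\dd\gamma\,,
\end{align}
where, with $\chi_\pi$ the character of $\pi$,
\[
\mathcal{K}_t(g,h):=\int_Gp_t(U^{-1}g^{-1}Uh)\,\dd U=\sum_\pi e^{-tC(\pi)}\overline{\chi_\pi(g)}\chi_\pi(h)\,.
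\]

\emph{Low temperature.}
Let $s:=2\log(2d-1)$ and $t\geq2s+4$.
The heat semigroup of $G\times G$ at time $s$ maps $\mathcal{K}_{t-2s}$ to $\mathcal{K}_t$.
By (ii) and \eqref{Eq: Casimir},
\[
\|\mathcal{K}_t\|_{L^{2d}}^2\leq\|\mathcal{K}_{t-2s}\|_{L^2}^2\leq\sum_\pi e^{-8C(\pi)}\leq\prod_{j\geq1}(1-e^{-2j})^{-2}\leq e^2\,.
\]
Each vertex lies on $2d$ edges and $|\Gamma|=d|\Lambda|$, so (i) gives $\log Z_0(t)\leq d|\Lambda|$.
Since $\kappa<5/4$, the first claim follows from \eqref{Eq: sandwich}.

\emph{High temperature.}
Let $t:=\kappa\beta\leq2$.
The integrand in \eqref{Eq: electric partition function} is positive, so we may restrict every $\gamma_u$ to the ball of radius $\sqrt{tD}$ around the identity.
There $\dist(1,U^{-1}\gamma_u^{-1}U\gamma_v)\leq2\sqrt{tD}$ for all $U$.
By (iii) and (iv),
\[
Z_0(t)\geq\Big(\frac{\sqrt t}{2\pi}\Big)^{D|\Lambda|}\Big((4\pi t)^{-1/2}e^{-1}\Big)^{Dd|\Lambda|}\,.
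\]
For $d\geq2$ we have $\log2\pi+d(1+\frac12\log4\pi)\leq6.4\,(d-1)$.
Hence $\log Z_0(t)\geq(d-1)D|\Lambda|(\frac12\log\frac1t-6.4)$.
The second claim follows from \eqref{Eq: sandwich} and $\log\kappa\leq1/10$.

Any limit of $N^{-2}|\Lambda|^{-1}\log Z_\lambda(\beta)$ as $N\to\infty$ thus vanishes for large $\beta$ and is positive for $\beta<e^{-14}$.
It cannot be real-analytic.
\end{proof}

\subsection{Structure of the vacuum}
\label{Subsec: vacuum}

\begin{proof}[Proof of Theorem \ref{Thm: vacuum}]
(i) By \eqref{Eq: epsilon}, Step 1 of Section \ref{Subsec: proof} applies for all complex $|\lambda|\leq\lambda_0$.
The recursion \eqref{Eq: recursion} gives $S^{(n)}=\lambda^nS_n$, with polynomials $S_n$ which do not depend on $\lambda$.
By \eqref{Eq: bound on S},
\begin{align}\label{Eq: coefficients}
\sum_n\lambda_0^n\|S_n\|_\sX\leq1\,.
\end{align}
We have $\eta V_\lambda=0$.
Moreover, $|\langle\xi,\zeta\rangle|\leq N^2|\xi||\zeta|$ whenever $\xi$ is supported on one edge.
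The statement on $E_\lambda$ therefore follows from \eqref{Eq: eigenvalue} and \eqref{Eq: bound on S}.

For later use, note that $Q(f,h)=0$ if $f$ and $h$ depend on disjoint sets of edges.
By induction, $S_n$ is a sum of terms each of which is built from $n$ oriented plaquette traces by the operations $R$ and $Q$.
The plaquettes in each term form a family which is connected through shared edges.

(ii) Let $\mathsf{Y}$ be the closure of the scalar polynomials in the norm $\|\cdot\|_0$.
For polynomials $f$ define
\[
\mathcal{L}_\lambda f:=2\langle\nabla S_\lambda,\nabla Rf\rangle=2D_{\nabla S_\lambda}Rf\,.
\]
Lemma \ref{Lem: inverse}, the bound $\|f-\eta f\|_0\leq2\|f\|_0$ and \eqref{Eq: bound on S} give
\[
\|\mathcal{L}_\lambda f\|_0\leq2\cdot1700\,\varepsilon\cdot204\,\|f\|_0\leq\tfrac12\|f\|_0\,.
\]
So $\mathcal{L}_\lambda$ extends to an operator on $\mathsf{Y}$ of norm at most $1/2$, which is holomorphic in $|\lambda|<\lambda_0$.

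For real $\lambda$, integrate the identity $f-\eta f=-\Delta Rf$ by parts against $e^{2S_\lambda}$.
This yields the Kirkwood--Salzburg equation
\[
\omega_\lambda\circ(I-\mathcal{L}_\lambda)=\eta\,,\qquad\text{whence}\qquad
\omega_\lambda(f)=\sum_{j\geq0}\eta(\mathcal{L}_\lambda^jf)\,.
\]
The right-hand side is holomorphic in $|\lambda|<\lambda_0$ and bounded by $2\|f\|_0$, a number which does not depend on $L$.
Its $n$-th Taylor coefficient involves only families of $n$ plaquettes connected to the support of $f$.
This coefficient is therefore independent of $L$ once $L$ is large.
Together with Cauchy's estimate, this proves convergence as $L\to\infty$ throughout the disc.

Now let $f=N^{-1}\Tr U_{\mathcal{C}}$, so that $\|f\|_0\leq e^{|\mathcal{C}|}$.
The operations $R$ and $\langle\nabla\cdot,\nabla\cdot\rangle$ commute with the multiplication of any edge variable by a central element.
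A term built from $f$ and the oriented plaquettes $p_1,\dots,p_n$ hence has Haar mean zero unless
\[
\mathcal{C}+\partial p_1+\dots+\partial p_n\equiv0\pmod N
\]
as a $1$-chain on $\mathbb{Z}^d$.
Projecting onto the plane of $\mathcal{C}$, we see that every unit square of the rectangle must be the projection of some $p_i$.
Thus the limit of $\omega_\lambda(f)$ vanishes at $\lambda=0$ to order at least $\operatorname{area}(\mathcal{C})$.
The Schwarz lemma gives the stated bound.

(iii) Let $S_{\lambda,X}$ and $S_{n,X}$ be the $\eta$-free components \eqref{Eq: decomposition} of $S_\lambda$ and $S_n$.
They are gauge invariant.
For $x\in X$, fact (c) together with \eqref{Eq: gradient sup} and \eqref{Eq: coefficients} gives
\[
\|S_{n,X}\|_\infty\leq2^{|X|}\|(1-\eta_x)S_n\|_\infty\leq2^{|X|}\,2\pi N^2\|\nabla S_n\|_\cT\leq53\,N^2\,2^{|X|}\lambda_0^{-n}\,.
\]
Furthermore, $S_{n,X}=0$ unless $X$ is contained in the edge set of a connected family of at most $n$ plaquettes.
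In that case $|X|\leq4n$ and $\operatorname{diam}X\leq2n$.
Each plaquette shares an edge with at most $8d$ others, so at most $(22d)^n$ such families contain a given edge.
Each of them has at most $16^n$ subsets of edges.
Therefore
\[
\sum_{X\ni x}e^{|X|+\operatorname{diam}X}\|S_{\lambda,X}\|_\infty
\leq53\,N^2\sum_{n\geq1}\Big(22\cdot256\,e^6d\,\frac{|\lambda|}{\lambda_0}\Big)^n\,.
\]
The claim follows with $\lambda_1:=\lambda_0/(5\cdot10^6d)$.
\end{proof}

\end{document}
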